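\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[a4paper,margin=1.15in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Convolutions of arithmetic progressions]{Spectrality of infinite convolutions of arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_n=\{0,1,\ldots,n-1\}$ and
$\mu=\delta_{a_1D_{n_1}}*\delta_{a_2D_{n_2}}*\cdots$, where $n_k\geq2$ and the
$a_k$ are arbitrary positive real numbers with $\sum n_ka_k<\infty$. We prove
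that if $\mu$ is spectral, or merely a convolution factor of a spectral measure,
then its factors can be reordered so that, for all $k<l$, the ratio $a_k/a_l$ is
rational with numerator divisible by $n_l$. In this order $\mu$ is generated by
Hadamard triples. When the $n_k$ and the denominators of the ratios
$a_k/a_l\geq1$ are bounded, we prove the converse, apart from an explicit family
of absolutely continuous measures, none of which is spectral. The resulting
classification gives a local-to-global principle for spectrality and, for bounded
contraction data, the equivalence of spectrality and tiling proposed by Gabardo
and Lai. It also decides the spectrality of every alternating-sign Moran measure
with bounded bases and even numbers of digits.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a Borel probability measure with compact support in $\R$. A set
$\Lambda\subset\R$ is a \emph{spectrum} of $\mu$ if the functions
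$e^{2\pi i\lambda x}$, $\lambda\in\Lambda$, form an orthonormal basis of
$L^2(\mu)$, and $\mu$ is \emph{spectral} if it has a spectrum. For Lebesgue
measure on a set, this is the notion that Fuglede \cite{Fug} related to
translational tiling. Jorgensen and Pedersen \cite{JP} discovered that a Cantor
measure can also be spectral. Most singular examples studied since then are
infinite convolutions of uniform probability measures $\delta_A$ on finite sets
$A$.

Spectra are usually built from a given sequence of Hadamard triples
\cite{Str,LaW,DHaL,AFL,LMW}. The opposite problem is to decide which convolutions
are spectral when no such structure is given. It has been solved one family at a
time. Write $D_n=\{0,1,\ldots,n-1\}$. Dai \cite{Dai} and Dai, He and Lau
\cite{DHL} treated self-similar measures with digit set $D_n$. Moran measures
with consecutive digits and integer bases were classified in
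\cite{AH,DL22,ALZ}, and those with bounded two-point digit sets in
\cite{DL23,CDLW}. Recently Cao, Deng and Li \cite{CDL} allowed a mixture of
bounded two-point and three-point digit sets, and Liu, Wang and Zheng \cite{LWZ}
treated self-similar digit sets of the form $D_N\oplus mD_L$.

Systems with contractions of both signs lead to measures of the same kind. This
was shown in the self-similar case by Wu \cite{Wu} and by Liu and Wang
\cite{LiuW}. Luo, Mao and Liu \cite{LML} reduced alternating-sign Moran measures
with even numbers of digits to convolutions of progressions with rational
scales. They characterized spectrality when the bases are bounded and every
number of digits is a multiple of four.

In all of these works the answer is a list of divisibility conditions, and the
list changes from one family to the next. We show that a single condition lies
behind them, and that it is necessary with no assumption on the scales or on the
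lengths of the progressions. For a finite set $S$ put
$m_S(t)=(\#S)^{-1}\sum_{s\in S}e^{2\pi ist}$.

\begin{Def}\label{def}
A set $S\subset\Z$ with $0\in S$ and $\#S=n\geq2$ is \emph{cyclic} if the set of
real zeros of $m_S$ is $n^{-1}(\Z\setminus n\Z)$. Let $I$ be finite or
countable. For $k\in I$, let $S_k$ be cyclic, $n_k=\#S_k$ and $a_k>0$, with
$\sum_k a_k\max_{s\in S_k}|s|<\infty$. Put
\begin{equation}\label{mu}
 \mu=\mathop{*}_{k\in I}\delta_{a_kS_k}.
\end{equation}
An enumeration of $I$ by $1,2,\ldots$ is \emph{divisible} if, whenever $k<l$,
the ratio $a_k/a_l$ is rational and $n_l$ divides its numerator in lowest terms.
\end{Def}

Each $D_n$ with $n\geq2$ is cyclic. So is $\{0,u,v\}$ when $\gcd(u,v)=1$ and
$\{u,v\}\equiv\{1,2\}\pmod3$. Up to affine maps, these are all the three-point
sets whose mask has a real zero.

\begin{theorem}\label{thm1}
Let $\mu$ be as in \eqref{mu}. If $\mu*\sigma$ is spectral for some compactly
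supported probability measure $\sigma$, and in particular if $\mu$ is spectral,
then the factors of $\mu$ have a divisible enumeration. In that order, a dilate
of $\mu$ is generated by a sequence of Hadamard triples.
\end{theorem}

For instance, if $a_k=(b_1\cdots b_k)^{-1}$ with integers $b_k\geq2$, only the
given order can be divisible, and we recover the condition $n_k\mid b_k$,
$k\geq2$, of \cite{DL22,ALZ}. For $n_k\in\{2,3\}$ the conditions found in
\cite{CDL} compare two factors at a time. This is not enough in general: any two
of $3D_2$, $25D_3$ and $2D_5$ have a divisible enumeration, but the three
together have none. Theorem \ref{thm1} may be viewed as a spectral counterpart
of Haj\'os's theorem on factorizations into progressions \cite{Haj}.

For the converse we take $I$ infinite and assume the following.
\begin{enumerate}
\item[(H)] Only finitely many different sets occur among the $S_k$, and there is
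$M\in\N$ such that $Ma_k/a_l\in\Z$ whenever $a_k\geq a_l$.
\end{enumerate}
This holds for every Moran measure with integer bases, bounded or not, whose
digit sets come from a finite family of direct sums of rational dilates of
cyclic sets. Let $v_q$ denote the $q$-adic valuation. We call $\mu$
\emph{exceptional} if it is absolutely continuous and, for some prime $q$, the
sequence $v_q(a_k/a_1)$ has a minimum that is attained only finitely often. An
example is the convolution of $\delta_{(4/3)D_3}$ with Lebesgue measure on
$[0,1]$, the latter written as the convolution of the $\delta_{2^{-k}D_2}$,
$k\geq1$.

\begin{theorem}\label{thm2}
Under \textup{(H)}, the following are equivalent.
\begin{enumerate}[(i)]
\item $\mu$ is spectral.
\item $\mu*\sigma$ is spectral for some compactly supported probability measure
$\sigma$.
\item The factors have a divisible enumeration, and $\mu$ is not exceptional.
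\item Every convolution of finitely many of the factors is spectral, and $\mu$
is not exceptional.
\end{enumerate}
If, in addition, the ratios of consecutive scales in decreasing order are
bounded, these conditions are equivalent to the following.
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item For some probability measure $\sigma$, the measure $\mu*\sigma$ is
normalized Lebesgue measure on a bounded fundamental domain of a lattice.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (v) is the generalized Fuglede conjecture of Gabardo
and Lai \cite{GL} for this class. As an application we treat the systems of
\cite{LML} for all even numbers of digits.

\begin{theorem}\label{thm3}
Let $b_k\geq2h_k\geq2$ be integers, with $\{b_k\}$ bounded. Let $\mu$ be the
equal-weight Moran measure whose maps at level $k$ are
$x\mapsto(-1)^db_k^{-1}(x+d)$, $d\in D_{2h_k}$. Put
\[
 B_k=b_1\cdots b_k,\qquad g_k=b_{k+1}(2h_k-1)-1,\qquad t_k=v_2(2B_{k+1}/g_k).
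\]
Then $\mu$ is spectral if and only if
\begin{enumerate}[(a)]
\item the integers $t_k$ are pairwise distinct;
\item $h_k$ divides $B_k/B_j$ whenever $j<k$ and $h_j\geq2$;
\item $h_k$ divides the numerator of $g_jB_k/(2B_{j+1})$ whenever
$t_j\leq v_2(B_k)$.
\end{enumerate}
\end{theorem}

For example, two maps with $b_k=12$ at odd levels and six maps with $b_k=7$ at
even levels give a spectral measure.

The bound on denominators in (H) cannot be dropped. The scales $a_k=(3/8)^k$
with $S_k=D_2$ are divisibly enumerated, yet $\mu$ is not spectral \cite{Dai}.
Without (H) we do not obtain an explicit criterion. Proposition \ref{criterion}
gives a variational one, which is necessary and sufficient whenever no two $n_k$
are coprime, and thus for all infinite Bernoulli convolutions of the form
\eqref{mu}. Alternating-sign systems with an odd number of digits are not
treated here.

To prove Theorem \ref{thm1}, we regard a spectrum as a basis of product vectors
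in an infinite tensor product, much as spectra of the cube are regarded as cube
tilings in \cite{IP,LRW}. Our starting point, that one can select a spectrum of
the remaining factors from congruence classes, comes from \cite{DL22} and
\cite[Section 5]{LML}; see also \cite{CDL}. The new step is to compare two
incompatible selections. This shows that a certain directed graph on the factors
has no cycles. A commutation argument then shows that every vertex has finitely
many ancestors. For sufficiency we use random paths on a tree of frequencies, in
the spirit of \cite{DJ,DHS}, and replace the equi-positivity condition of
\cite{AFL,LMW} by a supermartingale estimate. This allows factors that appear
arbitrarily late in the divisible order relative to their size. The exceptional
measures are excluded by the weak tiling theorem of Lev and Matolcsi \cite{LM}.

Section \ref{s2} contains preliminaries, and Section \ref{s3} proves Theorem
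\ref{thm1}. Spectra are constructed in Section \ref{s4}. Theorems \ref{thm2} and
\ref{thm3} are proved in Sections \ref{s5} and \ref{s6}.

\section{Preliminaries}\label{s2}

We write $\widehat\mu(t)=\int e^{2\pi itx}\,d\mu(x)$, and $\|x\|$ for the
distance from a real number $x$ to $\Z$. Dilations preserve spectrality, so when
the scales are commensurable we take them to be rational. Put
\[
 m_k=m_{S_k},\qquad c_k=\frac1{n_ka_k},\qquad Z_k=c_k(\Z\setminus n_k\Z).
\]
Then $\widehat\mu(t)=\prod_km_k(a_kt)$, and the $k$th factor vanishes exactly on
$Z_k$. Since $\sum_k|1-m_k(a_kt)|<\infty$, a subproduct vanishes only if one of
its factors does. If $I$ is infinite, then $c_k\to\infty$. A cyclic set has
greatest common divisor $1$, because the zero set of its mask has no period
smaller than $1$.

\begin{theorem}[\cite{JP}]\label{JP}
Let $\theta$ be a compactly supported probability measure, and suppose that
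$\widehat\theta$ vanishes on $(\Lambda-\Lambda)\setminus\{0\}$. Then
$Q_\Lambda(x)=\sum_{\lambda\in\Lambda}|\widehat\theta(x+\lambda)|^2$ is
continuous and at most $1$, and $\Lambda$ is a spectrum if and only if
$Q_\Lambda\equiv1$.
\end{theorem}

\begin{theorem}[\cite{DuL,LM}]\label{ac}
An absolutely continuous spectral measure with compact support is normalized
Lebesgue measure on a bounded set $\Omega$. For such a set there is a positive,
locally finite measure $\rho$ with $1_\Omega*(\delta_0+\rho)=1$ almost
everywhere.
\end{theorem}

For an integer $N\geq2$ and finite sets $B,L\subset\Z$, one calls $(N,B,L)$ a
\emph{Hadamard triple} if $L$ is a spectrum of $\delta_{N^{-1}B}$. In the rest of
this section the enumeration is divisible. Let $C_0=c_1$, let $C_k$ be the
positive generator of $\bigcap_{j\leq k}a_j^{-1}\Z$, and put
\[
 N_k=C_k/C_{k-1},\qquad d_k=C_ka_k\qquad(k\geq1).
\]

\begin{Lem}\label{tower}
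The numbers $N_k$ and $d_k$ are coprime positive integers, and $n_k\mid N_k$.
Moreover, $a_kS_k=(C_0N_1\cdots N_k)^{-1}d_kS_k$, and
$\bigl(N_k,\,d_kS_k,\,s+(N_k/n_k)D_{n_k}\bigr)$ is a Hadamard triple for every
$s\in\Z$.
\end{Lem}

\begin{proof}
We have $N_1=n_1$ and $d_1=1$. For $k\geq2$, the number $C_k$ is the least
common multiple of $C_{k-1}$ and $1/a_k$, so the cofactors $N_k$ and $d_k$ are
coprime. If $q$ is a prime divisor of $n_k$, then
\[
 v_q(N_k/d_k)=v_q(1/a_k)-\max_{j<k}v_q(1/a_j)\geq v_q(n_k).
\]
Hence $n_k\mid N_k$ and $\gcd(d_k,n_k)=1$. Thus $m_k(d_kj/n_k)=0$ for
$0<|j|<n_k$, which gives the last assertion.
\end{proof}

For $0\leq k\leq r$, put
\[
 N_{k,r}=C_r/C_k,\qquad G_{k,r}(x)=\prod_{k<l\leq r}m_l(C_ka_lx).
\]
The function $G_{k,r}$ has period $N_{k,r}$, and
$G_{k,s}(x)=G_{k,r}(x)G_{r,s}(x/N_{k,r})$ for $r\leq s$. Let $\cL_{k,r}$ be the
family of sets $L\subset\Z$ with $n_{k+1}\cdots n_r$ elements such that
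$G_{k,r}$ vanishes on $(L-L)\setminus\{0\}$. In particular, $\cL_{k,k}$ consists
of the singletons. By counting dimensions, each $L\in\cL_{k,r}$ is a spectrum of
the finite convolution with Fourier transform $G_{k,r}$. Therefore
\begin{equation}\label{sum}
 \sum_{j\in L}|G_{k,r}(x+j)|^2=1\qquad(x\in\R).
\end{equation}
The product formula and periodicity give the usual gluing rule:
\begin{equation}\label{glue}
 L\in\cL_{k,r},\quad L_j\in\cL_{r,s}\ (j\in L)\quad\Longrightarrow\quad
 \bigcup_{j\in L}(j+N_{k,r}L_j)\in\cL_{k,s}.
\end{equation}
By Lemma \ref{tower} and \eqref{glue}, all these families are nonempty. Thus a
finite convolution with a divisible enumeration is spectral. The families are
invariant under integer translations. Taking $0\in L_j$ in \eqref{glue} shows
that every member of $\cL_{k,r}$ is contained in a member of $\cL_{k,s}$.

\section{Proof of Theorem \ref{thm1}}\label{s3}

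Let $\Lambda$ be a spectrum of $\mu*\sigma$. We treat $\sigma$ as one more
factor, with index $*$. On $\prod_{k\in I}S_k\times\R$ take the product of the
measures $\delta_{S_k}$ and $\sigma$, and let $H$ be its $L^2$ space. The
function $X=\sum_ka_kx_k+x_*$ has distribution $\mu*\sigma$. Put
$e_t=e^{2\pi itX}$.

For finite $F\subset I$, write $H=H_F\otimes H^F$, where $H_F$ corresponds to
the coordinates in $F$ and $H^F$ to all the others. Accordingly,
$e_t=u_t^F\otimes w_t^F$. We write $k$ for $\{k\}$. An index $k\in I$
\emph{separates} $s$ and $t$ if $s-t\in Z_k$, and $*$ separates them if
$\widehat\sigma(s-t)=0$. Thus $w_s^F\perp w_t^F$ exactly when some index outside
$F$ separates $s$ and $t$.

A \emph{$k$-class} is a coset of $c_k\Z$ in $\R$, and a \emph{$k$-cell} is a
coset of $a_k^{-1}\Z$. Each class consists of $n_k$ cells. The vector $u_t^k$
depends only on the cell of $t$. The index $k$ separates two points exactly when
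they lie in different cells of one class, so the cells of a class give an
orthonormal basis of $H_k$. A \emph{$k$-transversal} is a union of $k$-cells,
one from each class.

\begin{Lem}\label{select}
\begin{enumerate}[(i)]
\item Every coordinate is almost everywhere a function of $X$, and
$\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthonormal basis of $H$.
\item For each $k$-class $c$, the closed span of
$\{e_\lambda:\lambda\in\Lambda\cap c\}$ has the form $H_k\otimes W_c$.
\item If $F\subset I$ is finite and $T_k$ is a $k$-transversal for $k\in F$, then
$\{w^F_\lambda:\lambda\in\Lambda\cap\bigcap_{k\in F}T_k\}$ is an orthonormal
basis of $H^F$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix $k$. Let $c$ range over the countably many $k$-classes that meet $\Lambda$,
and let $u_{c,j}$ be the vectors attached to the cells of $c$. Let $W_{c,j}$ be
the closed span of the $w^k_\lambda$ with $\lambda\in\Lambda$ in the $j$th cell,
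and let $W_c$ be the closed span of $\bigcup_jW_{c,j}$. Denote the orthogonal
projections onto these spaces by $P_{c,j}$ and $P_c$. Two points of $\Lambda$ in
the same cell, or in different classes, are separated by an index other than
$k$. So the vectors spanning $W_{c,j}$ are orthonormal, and the spaces $W_c$ are
mutually orthogonal.

The space $H_X$ of square-integrable functions of $X$ is spanned by the
$e_\lambda$. Hence $H_X=\bigoplus_{c,j}u_{c,j}\otimes W_{c,j}$. Since
$e_t\in H_X$,
\[
 1=\sum_{c,j}|\langle u_t^k,u_{c,j}\rangle|^2\,\|P_{c,j}w_t^k\|^2
 \leq\sum_c\|P_cw_t^k\|^2\leq1 .
\]
Suppose that $t$ lies in none of the classes $c$. Then all the weights
$|\langle u_t^k,u_{c,j}\rangle|^2$ are positive, so $P_{c,j}w_t^k=P_cw_t^k$ and
$w_t^k=\sum_cP_cw_t^k$. For every $u\in H_k$ it follows that
\[
 u\otimes w_t^k=\sum_{c,j}\langle u,u_{c,j}\rangle\,u_{c,j}\otimes
 P_{c,j}w_t^k\in H_X .
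\]
Only countably many $t$ were excluded. Letting $t\to0$ gives
$u\otimes1\in H_X$. Thus every $x_k$ is a function of $X$, and then so is $x_*$.
This proves (i).

Now $H=\bigoplus_{c,j}u_{c,j}\otimes W_{c,j}\subset\bigoplus_cH_k\otimes W_c$.
This forces $W_{c,j}=W_c$ and $\bigoplus_cW_c=H^k$, which proves (ii), and (iii)
for $F=\{k\}$. In particular, $\Lambda\cap T_k$ is a spectrum of the convolution
with the $k$th factor deleted. Induction on $\#F$ completes the proof.
\end{proof}

Define a directed graph on $I$ by writing, for $k\neq l$,
\[
 k\to l\quad\text{if}\quad c_k\notin c_l\Z+a_k^{-1}\Z .
\]
If $a_k/a_l$ is irrational, then $k\to l$ and $l\to k$. For rational scales,
\begin{equation}\label{arrow}
 k\to l\quad\Longleftrightarrow\quad v_q(c_l)>v_q(c_k)\text{ for some prime }
 q\mid n_k .
\end{equation}
If a directed path leads from $k$ to $l$, we call $k$ an \emph{ancestor} of $l$
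and $l$ a \emph{descendant} of $k$.

\begin{Lem}\label{two}
If $k\to l$, there are $k$-transversals $T$ and $T'$ with
$(T-T')\cap c_l\Z=\varnothing$.
\end{Lem}

\begin{proof}
Let $\Gamma=c_l\Z+a_k^{-1}\Z$, and let $R$ be a set of representatives for
$\R/(\Gamma+c_k\Z)$. The set $R+\Gamma$ is a union of $k$-cells and meets every
$k$-class, so it contains a transversal $T$. Put $T'=T+c_k$. If $t\in T$,
$t'\in T'$ and $t-t'\in\Gamma$, then $t$ and $t'$ have the same representative
in $R$. This gives $c_k\in\Gamma$, which is false.
\end{proof}

\begin{Lem}\label{acyclic}
The graph has no directed cycle. In particular, the scales are commensurable.
\end{Lem}

\begin{proof}
Suppose that $k_0\to k_1\to\cdots\to k_s=k_0$, where the elements of
$F=\{k_0,\ldots,k_{s-1}\}$ are distinct. Take $T_i$ and $T_i'$ from Lemma
\ref{two} for the arrow $k_i\to k_{i+1}$. By Lemma \ref{select}(iii), each of
$\Lambda\cap\bigcap_iT_i$ and $\Lambda\cap\bigcap_iT_i'$ gives a basis of $H^F$.
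So there are $\lambda$ in the first set and $\lambda'$ in the second with
$\langle w^F_\lambda,w^F_{\lambda'}\rangle\neq0$. No index outside $F$ separates
them. Also $\lambda-\lambda'\notin c_k\Z$ for every $k\in F$. Hence
$\lambda\neq\lambda'$ and no index in $F$ separates them. This contradicts
$e_\lambda\perp e_{\lambda'}$.
\end{proof}

\begin{Lem}\label{commute}
Let $\lambda,\lambda'\in\Lambda$ be distinct and let $k\in I$. If every index
that separates $\lambda$ and $\lambda'$ is $k$ or a descendant of $k$, then
$\lambda-\lambda'\in c_k\Z$.
\end{Lem}

\begin{proof}
For a $k$-class $c$, let $\Pi_c$ be the projection of $H$ onto the closed span
of $\{e_\lambda:\lambda\in\Lambda\cap c\}$. Let $k=k_0\to\cdots\to k_s$ be a
path. We show by induction on $s$ that $\Pi_c$ commutes with every operator on
the tensor factor $H_{k_s}$. For $s=0$ this is Lemma \ref{select}(ii).

Let $s\geq1$ and $F=\{k_0,\ldots,k_{s-1}\}$. By the inductive hypothesis, the
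range of $\Pi_c$ is $H_F\otimes U_c$, where $H^F=\bigoplus_cU_c$. Moreover
$w_\gamma^F\in U_c$ for $\gamma\in\Lambda\cap c$. Take $T_i$ and $T_i'$ from
Lemma \ref{two} for the arrows of the path. By Lemma \ref{select}(iii), $U_c$ is
spanned by the $w_\gamma^F$ with $\gamma\in\Lambda\cap c\cap\bigcap_iT_i$. The
same holds with $T_i'$ in place of $T_i$.

Let $c\neq c'$, $\gamma\in\Lambda\cap c\cap\bigcap_iT_i$ and
$\gamma'\in\Lambda\cap c'\cap\bigcap_iT_i'$. The index $k_0$ does not separate
these points, because their classes differ. Neither do $k_1,\ldots,k_s$, by the
choice of the transversals. So an index off the path separates them, and
$\langle Aw_\gamma^F,w_{\gamma'}^F\rangle=0$ for every operator $A$ on
$H_{k_s}$. Thus $AU_c\subset U_c$. The same is true of $A^*$, which completes
the induction.

Now let $F$ be the set of indices that separate $\lambda$ and $\lambda'$. It is
finite, because $c_l\leq|\lambda-\lambda'|$ for $l\in F$. Choose an operator $A$
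on $H_F$ with $Au_\lambda^F=u_{\lambda'}^F$, and let $c$ be the class of
$\lambda$. By the above, $A$ commutes with $\Pi_c$, so $Ae_\lambda$ is in the
range of $\Pi_c$. Since
$\langle Ae_\lambda,e_{\lambda'}\rangle=\langle w^F_\lambda,w^F_{\lambda'}\rangle\neq0$,
we get $\lambda'\in c$.
\end{proof}

\begin{Lem}\label{ranges}
Let $k\neq l$, and let $q$ be a prime dividing $n_k$ and $n_l$. If
$v_q(c_k)\leq v_q(c_l)$, then $v_q(1/a_k)\leq v_q(c_l)$.
\end{Lem}

\begin{proof}
Suppose that $v_q(c_k)\leq v_q(c_l)<v_q(1/a_k)$. Let $c>0$ generate
$c_k\Z+c_l\Z$, and put $h=cq^i$ with $i=v_q(c_l/c)$. Both $1/a_k$ and $1/a_l$
belong to $qh\Z$. So $E=[0,h)+qh\Z$ and $E+h$ are disjoint unions of $k$-cells,
and also of $l$-cells. We have $c_k\Z+qh\Z=c\Z\supset h\Z$ and
$c_l\Z+qh\Z=h\Z$. Hence $E$ meets every $k$-class and $E+h$ meets every
$l$-class. There is therefore a $k$-transversal disjoint from an
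$l$-transversal, contrary to Lemma \ref{select}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $l\in I$ and let $T$ be an $l$-transversal. The disjoint sets
$\Lambda\cap T$ and $\Lambda\cap(T+c_l)$ both give bases of $H^l$. So there are
distinct $\lambda,\lambda'\in\Lambda$ that are separated by $l$ alone. By Lemma
\ref{commute}, every ancestor $k$ of $l$ satisfies
$c_k\leq|\lambda-\lambda'|$. Thus each vertex has finitely many ancestors. Since
the graph is acyclic, we can enumerate $I$ so that every vertex comes after its
ancestors.

Let $k<l$, and let $q$ be a prime divisor of $n_l$. There is no arrow $l\to k$,
so $v_q(c_k)\leq v_q(c_l)$ by \eqref{arrow}. It follows that
$v_q(1/a_k)\leq v_q(c_l)$. This is trivial if $q\nmid n_k$, and otherwise it is
Lemma \ref{ranges}. Equivalently, $v_q(a_k/a_l)\geq v_q(n_l)$. So the
enumeration is divisible, and Lemma \ref{tower} supplies the Hadamard triples.
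\end{proof}

\section{Construction of spectra}\label{s4}

In this section $I=\N$ and the enumeration is divisible. Define the normalized
tails $\nu_k$ by
\[
 \widehat\nu_k(x)=\prod_{l>k}m_l(C_ka_lx)
 =G_{k,r}(x)\,\widehat\nu_r(x/N_{k,r})\qquad(0\leq k\leq r).
\]
Thus $\nu_0$ is the dilate of $\mu$ by $C_0$. Put
\[
 V_k(x)=\sup_{r\geq k}\ \sup_{L\in\cL_{k,r}}\ \sum_{j\in L}|\widehat\nu_k(x+j)|^2 .
\]
The function $V_k$ has period $1$, and
$|\widehat\nu_k(x+j)|^2\leq V_k(x)\leq1$ for $j\in\Z$. Choosing nearly optimal
sets, enlarging them to a common level, and using \eqref{glue}, we obtain
\begin{equation}\label{super}
 V_k(x)\geq\sum_{j\in L}|G_{k,r}(x+j)|^2\,V_r\Bigl(\frac{x+j}{N_{k,r}}\Bigr)
 \qquad(L\in\cL_{k,r}).
\end{equation}

\begin{Prop}\label{criterion}
If $\limsup_{k\to\infty}\inf_xV_k(x)>0$, then $\mu$ has a spectrum in $C_0\Z$.
Conversely, if $\mu$ is spectral and no two $n_k$ are coprime, then
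$V_k\equiv1$ for all $k\geq1$.
\end{Prop}

\begin{proof}
Choose $v>0$ with $\inf_xV_r(x)>v$ for infinitely many $r$, and write
$Q_L(x)=\sum_{j\in L}|\widehat\nu_0(x+j)|^2$. Let $L\in\cL_{0,k}$, $x\in\R$ and
$\varepsilon>0$. Take such an $r\geq k$ so large that
$\sum_{j\in L}|G_{0,r}(x+j)|^2\leq Q_L(x)+\varepsilon$, and enlarge $L$ to
$L'\in\cL_{0,r}$. For a sufficiently large $s$ we can choose sets
$L_j\in\cL_{r,s}$ such that $0\in L_j$ for $j\in L$, and
\[
 \sum_{i\in L_j}\Bigl|\widehat\nu_r\Bigl(\frac{x+j}{N_{0,r}}+i\Bigr)\Bigr|^2>v
 \qquad(j\in L'\setminus L).
\]
The set $L''\in\cL_{0,s}$ given by \eqref{glue} contains $L$. By \eqref{sum},
\[
 1-Q_{L''}(x)\leq(1-v)\bigl(1-Q_L(x)\bigr)+\varepsilon .
\]
Repeat this step with $\varepsilon\to0$, letting $x$ run through a sequence in
which every rational number occurs infinitely often. The union $\Lambda$ of the
resulting increasing sets is orthogonal for $\nu_0$, and $Q_\Lambda=1$ at every
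rational point. By Theorem \ref{JP}, $C_0\Lambda$ is a spectrum of $\mu$.

For the converse, \eqref{arrow} gives $k\to l$ whenever $k<l$. Let $\Lambda$ be
a spectrum of $\mu$. For each $l$, partition $\R$ into $n_l$ transversals. The
\emph{address} of a point is the sequence of transversals containing it. If two
points of $\Lambda$ have the same address up to $r$, no index $l\leq r$
separates them. By Lemma \ref{commute} they then lie in the same $l$-cell for
every $l\leq r$, so their difference is in $C_r\Z$. If their addresses first
differ at $l$, the same lemma puts them in one $l$-class, so $l$ separates them.

Fix an address up to $k$. By Lemma \ref{select}(iii), the points of $\Lambda$
with this address give, after translation and division by $C_k$, a spectrum
$\Gamma\subset\Z$ of $\nu_k$. All continuations of the address up to $r$ occur.
Choosing one point of $\Gamma$ for each of them gives a member of $\cL_{k,r}$.
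Since $C_r\to\infty$, any given finite subset of $\Gamma$ can be included when
$r$ is large. Hence $V_k\equiv1$.
\end{proof}

For the rest of this section assume (H). Let $K$ be the least common multiple of
the $n_k$, and put $M_1=MK$. For $k\geq1$, set
\[
 \alpha_k=\min_{j\leq k}a_j,\qquad R_k=\{l>k:a_l\geq\alpha_k\}.
\]
The finite set $R_k$ consists of the large factors that have not yet appeared at
time $k$. Their scales may be arbitrarily large compared with $1/C_k$.

\begin{Lem}\label{geometry}
\begin{enumerate}[(i)]
\item $C_k\alpha_k$ is an integer dividing $M$.
\item The function $\Phi_k(x)=\prod_{l\in R_k}m_l(C_ka_lx)$ has period $M$, and
$\prod_{l\in R_k}n_l\leq M$. For each $x$ there is $j\in D_M$ with
$|\Phi_k(x+j)|^2\geq1/M$.
\item If $a_l<\alpha_k$, then $c_l\in M_1^{-1}C_k\Z$. Moreover,
$\sum_{a_l<\alpha_k}C_ka_l\leq2M^2$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $a_l\leq\alpha_k$, then (H) shows that $M/a_l$ is a common multiple of
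$1/a_1,\ldots,1/a_k$, and hence a multiple of $C_k$. This gives (i) and the
first part of (iii). The scales are distinct, since the enumeration is
divisible. By (H), an interval $(t/2,t]$ contains at most $M$ of them. So
$\sum_{a_l<\alpha_k}a_l\leq2M\alpha_k$, which proves the rest of (iii).

For $l\in R_k$ we have $MC_ka_l=(C_k\alpha_k)(Ma_l/\alpha_k)\in\Z$, so $\Phi_k$
has period $M$. The subfamily $\{1,\ldots,k\}\cup R_k$ is divisibly enumerated
and has the same $C_k$. Applying Section \ref{s2} to it gives $L\subset\Z$ with
$\prod_{l\in R_k}n_l$ elements such that $\Phi_k$ vanishes on
$(L-L)\setminus\{0\}$ and $\sum_{j\in L}|\Phi_k(x+j)|^2=1$. As $\Phi_k(0)=1$,
the elements of $L$ are distinct modulo $M$. This proves (ii).
\end{proof}

\begin{Lem}\label{away}
For every $\eta>0$ there is $\delta\in(0,1)$ such that $V_k(x)\geq\delta$
whenever $k\geq1$ and $\|M_1x\|\geq\eta$.
\end{Lem}

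\begin{proof}
We may take $x\in[0,1)$. Choose $j$ as in Lemma \ref{geometry}(ii), and put
$y=x+j\in[0,M]$. It suffices to bound $\prod|m_l(s_ly)|$ from below, where
$s_l=C_ka_l$ and the product is over the $l$ with $a_l<\alpha_k$.

Choose $B$ with $|1-m_l(t)|\leq B|t|$ for all $l$ and $t$. Since
$\sum s_l\leq2M^2$, the factors with $BMs_l\leq1/2$ have product at least
$e^{-4BM^3}$. There are at most $4BM^3$ other factors. By Lemma
\ref{geometry}(iii), the zeros of $t\mapsto m_l(s_lt)$ lie in $M_1^{-1}\Z$. For
each of those other factors, $s_ly$ is therefore at distance at least
$\eta/(2BMM_1)$ from the zeros of $m_l$. There are finitely many masks, all
periodic, so these factors are uniformly bounded below.
\end{proof}

\begin{Prop}\label{suff}
Either $\mu$ has a spectrum in $C_0\Z$, or there is a prime $q$ such that
\begin{equation}\label{exc}
 N_k=n_k\quad\text{and}\quad q\mid d_k\qquad\text{for all large }k .
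\end{equation}
\end{Prop}

\begin{proof}
Suppose that there is no such spectrum. By Proposition \ref{criterion},
$\inf_xV_k(x)\to0$. Put $N^*=4KM_1$ and $\eta=1/(4N^*)$, and take $\delta$ from
Lemma \ref{away}. Choose $k_0\geq1$ and $x_{k_0}\in\R/\Z$ with
$V_{k_0}(x_{k_0})<\delta/2$. If only finitely many $k$ satisfy $N_k\geq N^*$,
take $k_0$ larger than all of them.

Define a Markov chain on $\R/\Z$ as follows. Given $x_{k-1}$, choose one of the
$N_k$ solutions of $N_kx_k=x_{k-1}$, with probability
\begin{equation}\label{prob}
 \frac{n_k}{N_k}\,|m_k(d_kx_k)|^2 .
\end{equation}
Average \eqref{sum} and \eqref{super} over the sets $s+(N_k/n_k)D_{n_k}$,
$0\leq s<N_k/n_k$. This shows that the probabilities sum to $1$ and that
$V_k(x_k)$ is a nonnegative supermartingale. By the maximal inequality, the
event
\[
 \mathcal E=\{V_k(x_k)<\delta\text{ for all }k\geq k_0\}
\]
has probability at least $1/2$. On $\mathcal E$ we have $\|M_1x_k\|<\eta$ for
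all $k\geq k_0$.

The set $\{x:\|M_1x\|<\eta\}$ consists of $M_1$ arcs of total length $2\eta$. It
contains at most $2\eta N_k+M_1$ of the possible values of $x_k$, and each has
probability at most $K/N_k$. If $N_k\geq N^*$, the chain therefore lands in this
set with conditional probability at most $1/2$. Since $\mathcal E$ has positive
probability, there are only finitely many such $k$. Thus $N_k<N^*$ for $k>k_0$.

On $\mathcal E$, write $x_k=z_k+y_k$ with $z_k\in M_1^{-1}\Z/\Z$ and
$|y_k|<\eta/M_1$. Then $y_{k-1}-N_ky_k\in M_1^{-1}\Z$ has absolute value less
than $1/M_1$, so it is zero. Hence
\[
 N_kz_k=z_{k-1},\qquad y_k=\xi/C_k,\qquad\text{where }\xi=C_{k_0}y_{k_0}.
\]
So $x_k$ has at most $M_1$ possible values on $\mathcal E$, and it determines
the earlier states. It follows that $\mathcal E$ contains at most $M_1$ paths.
Fix one of positive probability.

Along this path the numbers \eqref{prob} tend to $1$. Hence $N_k=n_k$ for large
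$k$, and $|m_k(d_kx_k)|\to1$. There are finitely many sets $S_k$, each
containing $0$ and having greatest common divisor $1$, so $\|d_kx_k\|\to0$. Now
$d_kx_k=d_kz_k+a_k\xi$ and $a_k\to0$. Therefore $d_kz_k=0$ in $\R/\Z$ for large
$k$.

The order of $z_{k-1}$ divides that of $z_k$, which divides $M_1$. So the order
of $z_k$ is eventually a constant $g$, and $g\mid d_k$ for large $k$. If $g=1$,
then for large $k$
\[
 V_k(x_k)\geq|\widehat\nu_k(\xi/C_k)|^2=\prod_{l>k}|m_l(a_l\xi)|^2 .
\]
The right side tends to $1$, contrary to the definition of $\mathcal E$. Thus
$g>1$, and any prime divisor of $g$ satisfies \eqref{exc}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s5}

Assume (H) throughout this section.

\begin{Lem}\label{invariant}
For any divisible enumeration, $\mu$ is exceptional if and only if \eqref{exc}
holds for some prime $q$.
\end{Lem}

\begin{proof}
Suppose that $N_l=n_l$ for all $l>k$. A nonzero integer can be written as
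$N_{k,l-1}t$ with $l>k$, $t\in\Z$ and $n_l\nmid t$, and then
$m_l(d_lt/n_l)=0$. So $\widehat\nu_k$ vanishes on $\Z\setminus\{0\}$. Thus
$\nu_k$ projects to Lebesgue measure on $\R/\Z$, and $\mu$ is absolutely
continuous.

By Lemma \ref{geometry}, the support of $\mu$ is covered by $Mn_1\cdots n_k$
intervals of length $O(1/C_k)$. If $N_k>n_k$ infinitely often, their total
length tends to zero, and $\mu$ is singular.

Finally, $q\mid d_k$ means that $v_q(a_k)>\min_{j\leq k}v_q(a_j)$. This holds
for all large $k$ exactly when $v_q(a_k)$ has a minimum that is attained only
finitely often.
\end{proof}

\begin{Prop}\label{exceptional}
If $\mu$ is exceptional, then $\mu*\sigma$ is not spectral for any compactly
supported probability measure $\sigma$.
\end{Prop}

\begin{proof}
Suppose that $\mu*\sigma$ is spectral. Take a divisible enumeration from Theorem
\ref{thm1}. By Lemma \ref{invariant}, there are $q$ and $k$ such that $N_l=n_l$
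and $q\mid d_l$ for all $l>k$. The convolution of the factors with $l>k$ has a
compactly supported density $f$, and $\widehat f$ has zero set
$Z=\bigcup_{l>k}Z_l$. Write
\[
 \mu*\sigma=f*\sigma',\qquad
 \sigma'=\delta_{a_1S_1}*\cdots*\delta_{a_kS_k}*\sigma .
\]

\emph{Step 1: a weak tiling by $f$.}
By Lemma \ref{select}(i), there is a Borel function $h$ such that $h(t+s)=s$ for
$(f\,dt)\times\sigma'$-almost every $(t,s)$. For $s$ in a set of full
$\sigma'$-measure, the sets $A_s=\{f(\cdot-s)>0\}$ are therefore pairwise
disjoint up to null sets. They have the same positive measure and lie in a
bounded interval. So $\sigma'$, and hence $\sigma$, has finite support.

Take $\Omega$ and $\rho$ from Theorem \ref{ac}, and put
$\tau=|\Omega|\,\sigma'*(\delta_0+\rho)$. Then $f*\tau=1$ almost everywhere.
Since $1_\Omega=|\Omega|f*\sigma'$ and the $A_s$ are disjoint, every atom $s$ of
$\sigma'$ satisfies
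\begin{equation}\label{atom}
 \tau(\{s\})f(\cdot-s)\geq1\quad\text{almost everywhere on }A_s .
\end{equation}

The equation $f*\tau=1$ shows that $\tau$ is translation bounded and that
$\widehat\tau$ is supported on $Z\cup\{0\}$. By Lemma \ref{geometry}(iii), there
is a lattice $\beta\Z$ containing $Z$ and $C_k/q$. A translation bounded measure
whose Fourier transform is supported on $\beta\Z$ has period $1/\beta$. We
regard $\tau$ as a measure on $\R/\beta^{-1}\Z$. Its Fourier coefficients vanish
outside $Z\cup\{0\}$.

\emph{Step 2: restriction to a coset.}
Fix an atom $s$ of $\sigma$. It is also an atom of $\sigma'$. For $r\geq k$, let
$\Gamma_r=(q/C_r)\Z$, and put $\Gamma=\bigcup_r\Gamma_r$. Let $\tau_r$ and
$\tau_\infty$ be the restrictions of $\tau$ to $s+\Gamma_r$ and $s+\Gamma$. We
claim that $f*\tau_\infty$ is constant.

Let $\xi\in\beta\Z\setminus(Z\cup\{0\})$. For all large $r$,
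\begin{equation}\label{miss}
 \bigl(\xi+(C_r/q)\Z\bigr)\cap(Z\cup\{0\})=\varnothing .
\end{equation}
To see this, fix $p\geq k$ with $C_p/(qM_1)>|\xi|$, and take $r\geq p$ so large
that $a_l<\alpha_p$ for $l>r$. If $k<l\leq r$, then $C_r/q$ is a period of
$Z_l$, because $q\mid d_l$. So the coset misses $Z_l$. The point $0$, the sets
$Z_l$ with $l>r$, and $C_r/q$ all lie in $(qM_1)^{-1}C_p\Z$, whereas $\xi$ does
not. This proves \eqref{miss}.

The indicator of $s+\Gamma_r$ is the bounded pointwise limit of
$J^{-1}\sum_{0\leq j<J}e^{2\pi ijC_r(x-s)/q}$. By \eqref{miss}, the Fourier
coefficient of $\tau_r$ at $\xi$ is zero for large $r$. Hence so is that of
$\tau_\infty$. Since $\widehat f$ vanishes on $Z$, the claim follows.

\emph{Step 3: the contradiction.}
The constant $f*\tau_\infty$ is at most $1$, and by \eqref{atom} it is at least
$1$. So $f*(\tau-\tau_\infty)=0$, and $\tau$ is carried by $s+\Gamma$. As
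$\gcd(N_l,d_l)=1$, we have $v_q(C_r)=v_q(C_k)$ for $r\geq k$. Thus every nonzero
element of $\Gamma$ has valuation greater than $-v_q(C_k)$. Choose $j\leq k$
with $v_q(a_j)=-v_q(C_k)$, and $w\in S_j$ with $q\nmid w$. Then $s+a_jw$ is an
atom of $\tau$ outside $s+\Gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Clearly (i) implies (ii). Theorem \ref{thm1} and Proposition \ref{exceptional}
show that (ii) implies (iii). Proposition \ref{suff} and Lemma \ref{invariant}
show that (iii) implies (i). A divisible enumeration restricts to every finite
subfamily, so (iii) implies (iv).

\emph{\textup{(iv)} implies \textup{(iii)}.}
Lemmas \ref{acyclic} and \ref{ranges}, applied to finite subfamilies, show that
their conclusions hold for the whole family. By the last paragraph of the proof
of Theorem \ref{thm1}, it suffices to show that each vertex has finitely many
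ancestors.

Call a prime $q$ \emph{recurrent} if it divides infinitely many $n_l$. By Lemma
\ref{ranges}, the corresponding values $v_q(c_l)$ are distinct. By (H),
$v_q(c_l)\geq v_q(c_k)-v_q(M_1)$ whenever $a_l\leq a_k$. Hence
$v_q(c_l)\to\infty$ as $l$ runs through all of $I$. For all but finitely many
$l$, every prime divisor of $n_l$ is recurrent. By \eqref{arrow}, such an $l$
has arrows to all but finitely many vertices. For the same reason, each vertex
receives only finitely many arrows. If some vertex had infinitely many
ancestors, K\"onig's lemma would give an infinite path
$\cdots\to k_2\to k_1\to k_0$ with distinct vertices. Then $k_i\to k_j$ for some
$i<j$, which closes a cycle.

\emph{Condition \textup{(v)}.}
Lebesgue measure on a fundamental domain of a lattice is spectral \cite{Fug}, so
(v) implies (ii). Now assume (iii) and the bound on consecutive ratios. For
$k\geq2$ we have $N_k\leq M\alpha_{k-1}/\alpha_k$. The scales strictly between
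$\alpha_k$ and $\alpha_{k-1}$ have their indices in $R_k$, so there are at most
$M$ of them. Hence the $N_k$ are bounded.

Whenever $N_k>n_k$, insert just before the $k$th factor a new one, with scale
$n_k/C_k$ and digit set $D_{N_k/n_k}$. Let $\sigma$ be the convolution of the
new factors. The enlarged enumeration is divisible. Its data $(N,d)$ are
$(N_k/n_k,1)$ for a new factor and $(n_k,d_k)$ for an old one. It satisfies (H),
because each new scale is $\alpha_k$ times a rational number from a fixed finite
set. It does not satisfy \eqref{exc}: either there are infinitely many new
factors, or the data are eventually those of $\mu$.

By Proposition \ref{suff}, $\mu*\sigma$ has a spectrum in $C_0\Z$. As in Lemma
\ref{invariant}, its Fourier transform vanishes on $C_0\Z\setminus\{0\}$. So it
is absolutely continuous, and the spectrum is all of $C_0\Z$. By Theorem
\ref{ac} and Fuglede's theorem on lattice spectra \cite{Fug}, $\mu*\sigma$ is
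normalized Lebesgue measure on a bounded fundamental domain of $C_0^{-1}\Z$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \cite[Proposition 4.2]{LML}, $\mu$ is spectral if and only if the convolution
$\nu$ of the factors
\[
 \zeta_k=\delta_{B_k^{-1}D_{h_k}}\quad(h_k\geq2),\qquad
 \chi_j=\delta_{g_j(2B_{j+1})^{-1}D_2}\quad(j\geq1)
\]
is spectral. Since the $b_k$ are bounded, (H) holds. The divisibility condition
allows the following relative positions, and no others:
\begin{itemize}
\item $\chi_i$ before $\chi_j$ when $t_i<t_j$;
\item $\zeta_j$ before $\zeta_k$ when $j<k$ and $h_k\mid B_k/B_j$;
\item $\zeta_k$ before $\chi_j$ when $v_2(B_k)<t_j$;
\item $\chi_j$ before $\zeta_k$ when $h_k$ divides the numerator of
$g_jB_k/(2B_{j+1})$.
\end{itemize}
So Theorem \ref{thm1} gives the necessity of (a)--(c).

Conversely, assume (a)--(c). The $t_j$ are distinct and bounded below, so
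$t_j\to\infty$, and hence $v_2(B_k)\to\infty$. Assign the number $t_j$ to
$\chi_j$ and the number $v_2(B_k)+1/2$ to $\zeta_k$. List the factors in
increasing order of these numbers, breaking ties by the index. This is a
divisible enumeration.

It remains to show that $\nu$ is not exceptional. Suppose it is, and let $q$ be
the prime in the definition. The support of $\nu$ has measure
$O\bigl(\prod_{j\leq k}2h_j/b_j\bigr)$ for every $k$, so $b_k=2h_k$ for large
$k$. The valuations of the scales have a minimum and the $g_j$ are bounded.
Hence $q\neq2$, and $v_q(B_k)$ is eventually a constant $w$. All scales have
valuation at least $-w$. If $h_k\geq2$ infinitely often, this value is attained
by infinitely many $\zeta_k$. Otherwise $b_k=2$ and $g_k=1$ for large $k$, and
it is attained by infinitely many $\chi_k$. In both cases we have a
contradiction, and Theorem \ref{thm2} applies.
\end{proof}

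We end with the self-similar case. For digit sets $D_N\oplus mD_L$ a criterion
was given in \cite{LWZ}. We use the following theorem of An and Wang \cite{AW}:
if the zeros of $m_D$ lie in a lattice and the equal-weight self-similar measure
with ratio $\rho\in(0,1)$ and digit set $D$ is spectral, then $1/\rho\in\N$.

\begin{Cor}
Let $0<\rho<1$ and $D=s_1S_1\oplus\cdots\oplus s_rS_r$, where the $s_i$ are
positive real numbers and the $S_i$ are cyclic. The measure
$\delta_{\rho D}*\delta_{\rho^2D}*\cdots$ is spectral if and only if
$1/\rho\in\N$ and the factors $\delta_{\rho^ks_iS_i}$ have a divisible
enumeration.
\end{Cor}

\begin{proof}
If the measure is spectral, Theorem \ref{thm1} gives the enumeration. The $s_i$
are then commensurable, so the zeros of $m_D$ lie in a lattice and
$1/\rho\in\N$. Conversely, the two conditions imply (H). If a prime $q$ divides
$1/\rho$, the $q$-adic valuations of the scales have no minimum. Otherwise the
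minimum is attained at every level. So the measure is not exceptional, and
Theorem \ref{thm2} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFL}
L.-X. An, X. Fu, and C.-K. Lai,
\emph{On spectral Cantor--Moran measures and a variant of Bourgain's sum of sine
problem}, Adv. Math. 349 (2019), 84--124.

\bibitem{AH}
L.-X. An and X.-G. He,
\emph{A class of spectral Moran measures},
J. Funct. Anal. 266 (2014), 343--354.

\bibitem{ALZ}
L.-X. An, Q. Li, and M.-M. Zhang,
\emph{The generalized Fuglede's conjecture holds for a class of Cantor--Moran
measures}, Pacific J. Math. 334 (2025), 189--209.

\bibitem{AW}
L.-X. An and C. Wang,
\emph{On self-similar spectral measures},
J. Funct. Anal. 280 (2021), Paper No.~108821.

\bibitem{CDL}
Y.-S. Cao, Q.-R. Deng, and M.-T. Li,
\emph{Spectrality of Moran-type measures generated by two-element and
three-element digit sets}, preprint, arXiv:2607.23071 (2026).

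\bibitem{CDLW}
Y.-S. Cao, Q.-R. Deng, M.-T. Li, and S. Wu,
\emph{A note on the spectrality of Moran-type Bernoulli convolutions by Deng and
Li}, Bull. Malays. Math. Sci. Soc. 47 (2024), Paper No.~127.

\bibitem{Dai}
X.-R. Dai,
\emph{When does a Bernoulli convolution admit a spectrum?},
Adv. Math. 231 (2012), 1681--1693.

\bibitem{DHL}
X.-R. Dai, X.-G. He, and K.-S. Lau,
\emph{On spectral $N$-Bernoulli measures},
Adv. Math. 259 (2014), 511--531.

\bibitem{DL22}
Q.-R. Deng and M.-T. Li,
\emph{Spectrality of Moran self-similar measures on $\mathbb R$},
J. Math. Anal. Appl. 506 (2022), Paper No.~125547.

\bibitem{DL23}
Q.-R. Deng and M.-T. Li,
\emph{Spectrality of Moran-type Bernoulli convolutions},
Bull. Malays. Math. Sci. Soc. 46 (2023), Paper No.~136.

\bibitem{DHS}
D. E. Dutkay, D. Han, and Q. Sun,
\emph{On the spectra of a Cantor measure},
Adv. Math. 221 (2009), 251--276.

\bibitem{DHaL}
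D. E. Dutkay, J. Haussermann, and C.-K. Lai,
\emph{Hadamard triples generate self-affine spectral measures},
Trans. Amer. Math. Soc. 371 (2019), 1439--1481.

\bibitem{DJ}
D. E. Dutkay and P. E. T. Jorgensen,
\emph{Iterated function systems, Ruelle operators, and invariant projective
measures}, Math. Comp. 75 (2006), 1931--1970.

\bibitem{DuL}
D. E. Dutkay and C.-K. Lai,
\emph{Uniformity of measures with Fourier frames},
Adv. Math. 252 (2014), 684--707.

\bibitem{Fug}
B. Fuglede,
\emph{Commuting self-adjoint partial differential operators and a group
theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.

\bibitem{GL}
J.-P. Gabardo and C.-K. Lai,
\emph{Spectral measures associated with the factorization of the Lebesgue
measure on a set via convolution},
J. Fourier Anal. Appl. 20 (2014), 453--475.

\bibitem{Haj}
G. Haj\'os,
\emph{\"Uber einfache und mehrfache Bedeckung des $n$-dimensionalen Raumes mit
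einem W\"urfelgitter}, Math. Z. 47 (1942), 427--467.

\bibitem{IP}
A. Iosevich and S. Pedersen,
\emph{Spectral and tiling properties of the unit cube},
Internat. Math. Res. Notices (1998), no.~16, 819--828.

\bibitem{JP}
P. E. T. Jorgensen and S. Pedersen,
\emph{Dense analytic subspaces in fractal $L^2$-spaces},
J. Anal. Math. 75 (1998), 185--228.

\bibitem{LaW}
I. \L aba and Y. Wang,
\emph{On spectral Cantor measures},
J. Funct. Anal. 193 (2002), 409--420.

\bibitem{LRW}
J. C. Lagarias, J. A. Reeds, and Y. Wang,
\emph{Orthonormal bases of exponentials for the $n$-cube},
Duke Math. J. 103 (2000), 25--37.

\bibitem{LM}
N. Lev and M. Matolcsi,
\emph{The Fuglede conjecture for convex domains is true in all dimensions},
Acta Math. 228 (2022), 385--420.

\bibitem{LMW}
W.-X. Li, J.-J. Miao, and Z.-Q. Wang,
\emph{Spectrality of infinite convolutions and random convolutions},
J. Funct. Anal. 287 (2024), Paper No.~110539.

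\bibitem{LiuW}
J.-C. Liu and J.-J. Wang,
\emph{A class of spectral measures with $m$-alternate contraction ratios in
$\mathbb R$}, preprint, arXiv:2510.27322 (2025).

\bibitem{LWZ}
J.-C. Liu, J.-J. Wang, and J. Zheng,
\emph{Spectrality of product-form self-similar measures and tiles},
preprint, arXiv:2603.21031 (2026).

\bibitem{LML}
J. J. Luo, L. Mao, and J.-C. Liu,
\emph{Spectrality of alternating-sign Moran measures},
arXiv preprint, first posted December 2024.

\bibitem{Str}
R. S. Strichartz,
\emph{Mock Fourier series and transforms associated with certain Cantor
measures}, J. Anal. Math. 81 (2000), 209--238.

\bibitem{Wu}
H.-H. Wu,
\emph{Spectral self-similar measures with alternate contraction ratios and
consecutive digits}, Adv. Math. 443 (2024), Paper No.~109585.

\end{thebibliography}
\end{document}
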